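\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\mO{{\mathcal O}}
\def\mN{{\mathcal N}}
\def\bi{{\mathbf i}}
\def\up{^{\uparrow}}
\def\dn{^{\downarrow}}
\def\pf{\par{\bf Proof: }}
\def\pfof#1{\par{\bf Proof of #1: }}
\def\eop{\hfill $\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{The Cube Recurrence on Arbitrary Wiring Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We run the cube recurrence from an arbitrary wiring diagram, in which two wires may cross any number of times. We show that every value is a sum of Laurent monomials over a finite set of objects that we call discs, and hence has nonnegative coefficients. The stepped surfaces of Carroll and Speyer and the rhombus tilings of Henriques and Speyer are cases in which two wires cross at most once. We also obtain positivity on the annulus and the torus, and a basis with nonnegative structure constants that contains all the values.
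\end{abstract}

\section{Introduction}
Attach a quantity $f_{i,j,k}$ to each point of $\Z^3$, and require the corners of each unit cube to satisfy
$$f_{i,j,k}f_{i-1,j-1,k-1}=f_{i-1,j,k}f_{i,j-1,k-1}+f_{i,j-1,k}f_{i-1,j,k-1}+f_{i,j,k-1}f_{i-1,j-1,k}.$$
This is Propp's {\em cube recurrence} \cite{Propp}. Fomin and Zelevinsky \cite{FZ} proved that its values are Laurent polynomials in the initial data. Carroll and Speyer \cite{CS} showed that, for initial data on any stepped surface, each value is a sum of monomials over a set of forests, called groves. Henriques and Speyer \cite{HS} extended the recurrence to lattices of any dimension, where the initial data sit on a rhombus tiling of a zonogon, and proved the Laurent property there.

These initial conditions share a restriction. The curves dual to a rhombus tiling form a wiring diagram in which two wires cross at most once. The recurrence itself does not need this. One step pushes a wire across the crossing of two others; it is the star-triangle move of electrical networks, and it makes sense for any positive braid word (compare \cite{LP1}). But once wires cross repeatedly, the values are no longer indexed by lattice points, and the grove formula does not apply. Our goal is to remove the restriction. For every wiring diagram, we express every value as a sum of monomials over an explicitly defined finite set.

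We know of no earlier proof of positivity in this generality. The positivity theorem for cluster algebras \cite{LS,GHKK} concerns binomial exchange relations. Goncharov and Kenyon \cite{GK} obtain the cube recurrence by specializing cluster mutations, but the cluster variables then become products of two values, and a factor of a positive polynomial need not be positive. The recurrence belongs instead to the setting of Laurent phenomenon algebras \cite{LP2}. Positivity for the linear algebras of this kind was recently proved by Glew and by Glew and Pylyavskyy \cite{Glew,GP}, and Fei \cite{Fei} studies theta functions and intrinsic mirrors of Laurent phenomenon algebras; we do not use these results.

The plan of deducing positivity from a basis of theta functions is due to Gross, Hacking, Keel and Kontsevich \cite{GHKK}. We use the version of Keel and Yu \cite{KY}, who attach to a suitable affine variety a ring whose structure constants count curves. Their theorem is our one substantial outside ingredient. Our contribution is to construct a variety whose ring satisfies the cube recurrence. It is a space of braid matrices, as in \cite{CGGLSS}, together with an involution, and the involution is what produces the third term. The coordinates on it come from the chamber ansatz of \cite{BFZ}, and the sums $W$ below are modeled on the potentials of \cite{GS}.

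\section{The recurrence}\label{recursec}
Let $\bi=(i_1,\dots,i_m)$ be any word in the letters $1,\dots,n-1$. Its {\em wiring diagram} has $n$ wires running from left to right, and the $l$th crossing exchanges the wires at heights $i_l$ and $i_l+1$. The regions of the diagram are {\em chambers}. A chamber has {\em level} $r$ if $r$ wires pass below it, and crossing $l$ has level $i_l$. We call the chamber to the right of this crossing $l$ as well, and we write $l^-,l\up,l\dn$ for the chambers to its left, above it and below it. For $0\le s\le m$, {\em slice} $s$ consists of the chambers met by a vertical line that has exactly the first $s$ crossings on its left.

We allow two moves. A {\em commutation} exchanges adjacent letters differing by at least $2$, and preserves all chambers. A {\em flip} replaces letters $(i,j,i)$ in positions $k,k+1,k+2$, where $j=i\pm1$, by $(j,i,j)$. After commutations, every triangular chamber is the site of a flip. Name the chambers touching the three crossings as follows, from left to right:
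$$\begin{array}{c|cccc}
\text{level}&2i-j&i&j&2j-i\\ \hline
\text{before the flip}&c&a,\ v,\ a'&b,\ b'&c'\\
\text{after the flip}&c&a,\ a'&b,\ v',\ b'&c'
\end{array}$$
Give each chamber $u$ of $\bi$ the value $f_u=x_u$, a formal variable. At each flip, keep the old values and define the new one by
\begin{equation}\label{recur}
f_vf_{v'}=f_af_{b'}+f_{a'}f_b+f_cf_{c'}.
\end{equation}
Any sequence of moves produces subtraction-free rational functions of the $x_u$.

Call a chamber {\em outer} if it has no crossing at its left end. We may add wires above and below the diagram, and then prefix one crossing at each level. This does not affect the given moves, and afterwards none of the original chambers is outer. So we assume from now on, without loss, that $n$ is even and that $x_u=1$ for outer chambers. The variables are then $x_1,\dots,x_m$.

\section{Discs}\label{discsec}
We need a second set of variables $Q_1,\dots,Q_m$, with $Q_u=1$ for outer chambers. Write $Q_{r,s}$ for the variable at level $r$ in slice $s$, and set
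$$\tau_l=\frac{Q_{l\up}Q_{l\dn}}{Q_{l^-}Q_l},\qquad T_r=\frac{Q_{r-1,m}Q_{r+1,m}}{Q_{r,m}^2},\qquad t_l=\frac{x_{l\up}x_{l\dn}}{x_{l^-}x_l}.$$
Let $l^+$ be the next crossing at the level of $l$, and put $w_l=\tau_{l^+}/\tau_l$. If there is no next crossing, put $w_l=T_{i_l}/\tau_l$. With $\rho_l=Q_l/Q_{l^-}$, we have
\begin{equation}\label{wrho}
w_l=\rho_l^{-1}\rho_{l^+}^{-1}\prod_p\rho_p ,
\end{equation}
where $p$ runs over the crossings of levels $i_l\pm1$ between $l$ and $l^+$. (If $l^+$ does not exist, omit its factor and let $p$ run to the end of the word.) This system is triangular, so the $w_l$ are a basis for the Laurent monomials in the $Q_l$.

We regard $P\in\Z^m$ as a valuation: $P(Q_l)=P_l$, and the value of $P$ on a Laurent polynomial is its least value on a monomial that occurs. Define $e_l\in\Z^m$ by $e_l(w_p)=\delta_{lp}$, and let $e_u=0$ for outer $u$. Set
\begin{equation}\label{xP}
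x^P=\prod_lx_l^{P(w_l)}=\prod_lt_l^{P(\rho_l)},
\end{equation}
where the second equality is (\ref{wrho}).

At a flip, we carry the $Q$'s along by the rule $Q_vQ_{v'}=Q_aQ_{b'}+Q_{a'}Q_b$. Each later word thus has its own functions $w_u$, rational in $Q_1,\dots,Q_m$. For a chamber $v$ of that word, let $e_v\in\Z^m$ be the point taking the value $1$ on $w_v$ and $0$ on the word's other $w_u$. We will see that it exists and is unique.

Next we introduce some $n\times n$ matrices. Let $E_{r,r'}$ be the matrix units, let $y_r(\tau)=1+\tau E_{r+1,r}$, and let $D={\rm diag}(1,-1,\dots,1,-1)$. Let $B_r(z)$ be the identity matrix with the block $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ inserted in rows and columns $r,r+1$. Put
\begin{gather*}
G_s=B_{i_1}(z_1)\cdots B_{i_s}(z_s),\qquad Y_s=y_{i_1}(\tau_1)\cdots y_{i_s}(\tau_s),\\
Z_s=y_{i_{s+1}}(\tau_{s+1})\cdots y_{i_m}(\tau_m)\prod_{r\text{ odd}}y_r(T_r),\qquad \sigma=Z_0DZ_0^{-1}.
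\end{gather*}
Here the $z_l$ are determined by requiring the leading principal $r\times r$ minor of $G_s$ to be $Q_{r,s}$. This says that $Q_l$ equals $z_lQ_{l^-}$ plus a polynomial in the earlier $z$'s, so each $z_l$ is a Laurent polynomial in the $Q$'s.

Finally, let $\xi_1,\dots,\xi_m$ be indeterminates, and let $\K$ be the field of Puiseux series in $\lambda$ over the algebraic closure of $\C(\xi_1,\dots,\xi_m)$. Given $P,P'\in\Z^m$ and $d\in\Z_{\ge0}^m$, put $R=P+P'+d$. A tuple $q=(q_1,\dots,q_m)$ of polynomials in $\K[\zeta]$, with $\deg q_l=d_l$ and $q_l(1)=1$, defines a substitution
\begin{equation}\label{phi}
\phi(Q_l)=\xi_l\lambda^{R_l}\,\zeta^{P_l}\Bigl(\frac{\zeta-\lambda}{1-\lambda}\Bigr)^{P'_l}q_l(\zeta).
\end{equation}
We call $q$ a {\em $(P,P')$-disc of degree $d$} if it has the following properties:
\begin{itemize}
\item (Confinement) every root of every $q_l$ has positive valuation;
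\item (Continuation) the $\phi(z_l)$ and the entries of $\phi(\sigma)$ have no poles other than $0,\lambda,\infty$;
\item (Contact) for each nonzero $h\in\C[Q_1^{\pm1},\dots,Q_m^{\pm1}]$, the orders of $\phi(h)$ at $0,\lambda,\infty$ are $P(h)$, $P'(h)$, $(-R)(h)$.
\end{itemize}
Contact holds whenever all $q_l(0)q_l(\lambda)$ are nonzero and, at each of the three points, the leading coefficients of the $\phi(Q_l)$ are algebraically independent over $\C$. In particular, $q=(1,\dots,1)$ is always a disc, the only one of degree $0$.

We can now state the main theorem. Write $P_N=N(e_1+\cdots+e_m)$.

\begin{theorem}\label{mainthm}
Let $\bi$ be any word, and let $v$ be a chamber of a word obtained from $\bi$ by any sequence of moves. For all sufficiently large $N$,
$$f_v=\sum_q x^{\,e_v+\deg q},$$
where the sum is over the finite set of $(e_v,P_N)$-discs. In particular, $f_v$ is a Laurent polynomial in the initial variables with nonnegative integer coefficients.
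\end{theorem}

The same sum is useful for every $P\in\Z^m$.

\begin{theorem}\label{basis}
For large $N$, the sum $\vartheta_P=\sum_qx^{P+\deg q}$ over all $(P,P_N)$-discs is finite and independent of $N$. The $\vartheta_P$ are linearly independent, and a product of two of them is a nonnegative integer combination of them. Every product of values $f_u$ belonging to a single word is one of the $\vartheta_P$.
\end{theorem}

Both theorems are proved in Section \ref{proofsec}.

\section{Some consequences}
First consider the setting of \cite{CS}. Inside a large box, a stepped surface is a rhombus tiling of a hexagon. Its dual is a wiring diagram, and adding a cube is a flip, so Theorem \ref{mainthm} applies to $f_{0,0,0}$. The edge variables $a_{j,k},b_{i,k},c_{i,j}$ of \cite{CS} need no separate treatment. They are introduced by multiplying each $f_{i,j,k}$ by $\prod a_{j',k'}\prod b_{i',k'}\prod c_{i',j'}$, where $i<i'\le0$, $j<j'\le0$ and $k<k'\le0$. Carroll and Speyer show that distinct groves have distinct monomials in the $x$'s. So in their setting there is at most one disc of each degree, and matching monomials gives a bijection between discs and groves.

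Rhombus tilings of zonogons are also dual to wiring diagrams, so the theorem covers the recurrence of \cite{HS} in every dimension.

Since repeated crossings are allowed, we can also treat all periodic diagrams.

\begin{theorem}
Draw finitely many wires with simple crossings on an annulus or a torus, transverse to the fibers of a bundle projection onto a circle or an interval. Give each chamber a variable, and perform any sequence of flips at triangular chambers with three distinct corners. Then every value is a Laurent polynomial with nonnegative integer coefficients.
\end{theorem}
\pf In the universal cover, the initial wires are graphs of functions, and each flip lifts to a locally finite family of flips with disjoint supports. Working backwards from a lifted chamber, we find finitely many lifted flips that determine its value and can be performed without the others. The crossings in a large enough bounded window form a word in which these flips can be performed, with the same relations. Apply Theorem \ref{mainthm} to that word, and identify the variables of chambers with the same image. \eop

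\section{The main proof}\label{proofsec}
We first construct a variety in which the discs are curves.

\begin{lemma}\label{variety}
The $z_l$ and the entries of $\sigma$ generate the coordinate ring of a smooth connected affine variety $U$. The locus $Q_1\cdots Q_m\ne0$ is a torus with coordinates $Q_l$, and $\omega=\bigwedge_l dQ_l/Q_l$ extends to a nowhere vanishing form on $U$. Moves do not change $U$, and under a flip,
\begin{equation}\label{lusztig}
(\tau_k,\tau_{k+1},\tau_{k+2})\mapsto\Bigl(\frac{\tau_{k+1}\tau_{k+2}}{\tau_k+\tau_{k+2}},\ \tau_k+\tau_{k+2},\ \frac{\tau_k\tau_{k+1}}{\tau_k+\tau_{k+2}}\Bigr).
\end{equation}
\end{lemma}
\pf Let $\mN_+$ and $\mN_-$ be the upper and lower unitriangular groups. For $\nu\in\mN_+$ we have
\begin{equation}\label{push}
\nu B_r(z)\in B_r(z+\nu_{r,r+1})\,\mN_+ .
\end{equation}
Combining this with the Gauss factorization of $B_r(z)$ gives, by induction,
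\begin{equation}\label{gauss}
G_s\in Y_sH_s\mN_+,\qquad H_s={\rm diag}(Q_{r,s}/Q_{r-1,s})_{r=1}^n .
\end{equation}

Let $\mO$ be the conjugacy class of $D$. Let $D'\in\mO$ be block diagonal with blocks $\left(\begin{smallmatrix}1&0\\2&-1\end{smallmatrix}\right)$. Let $\mO_-$ be the $\mN_-$-orbit of $D$, and $\mO_+$ the $\mN_+$-orbit of $D'$, under conjugation. These orbits are closed, and $\mO,\mO_\pm$ carry invariant volume forms. The orbit $\mO_-$ is also stable under diagonal matrices. Inspecting the diagonal $2\times2$ blocks shows that $\mO_+\cap\mO_-=\{D'\}$.

For the moment, treat $z\in\C^m$ and $\sigma\in\mO$ as independent. Let $U_0$ be the intersection in $\C^m\times\mO$ of
$$\Sigma_-=\C^m\times\mO_-\qquad\text{and}\qquad\Sigma_+=\{(z,\sigma):G_m^{-1}\sigma G_m\in\mO_+\}\cong\C^m\times\mO_+.$$
By (\ref{push}), the projection $\Sigma_+\to\mO$ is equivariant for an action of $\mN_+$. So the image of its differential contains all $[X,\sigma]$ with $X$ strictly upper triangular. The tangent space of $\mO_-$ contains all $[X,\sigma]$ with $X$ lower triangular. Hence the intersection is transverse. It follows that $U_0$ is smooth and affine and inherits a nowhere vanishing volume form $\omega_0$.

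Where all $Q_l$ are nonzero, write $H=H_m$. By (\ref{gauss}), a pair $(z,\sigma)$ lies in $U_0$ exactly when $(Y_mH)^{-1}\sigma Y_mH\in\mO_+\cap\mO_-$. This says that $\sigma=Y_mHD'H^{-1}Y_m^{-1}=Z_0DZ_0^{-1}$. So this locus is the stated torus, and we take $U$ to be the component of $U_0$ containing it.

On the torus, $\omega_0=J^{-1}\bigwedge dz_l$. Here $J$ is the volume form of $\mO$ evaluated on unit volume elements of $G_m\mO_+G_m^{-1}$ and $\mO_-$ at $\sigma$. By invariance under $\mN_\pm$, it depends only on $H$. Conjugating by $H^{-1}$ shows that $J$ is a constant times the determinant of ${\rm Ad}(H^{-1})$ on the tangent space of $\mO_-$ at $D$, which is
$$\prod_{r<r',\ r'-r\text{ odd}}H_{rr}/H_{r'r'}=\prod_{r\text{ odd}}Q_{r,m}^2.$$
Also, $\bigwedge dz_l=\bigwedge (dQ_l/Q_{l^-})=\prod_rQ_{r,m}\cdot\omega$. Thus $\omega$ is a constant times $\prod_{r\text{ odd}}H_{rr}\cdot\omega_0$. The last product is a unit on $U$. Indeed, over $\mO_\pm$ the $+1$-eigenspaces have $\mN_\pm$-invariant volume elements, and the product is the determinant of $G_m$ as a map from the $+1$-eigenspace of $G_m^{-1}\sigma G_m$ to that of $\sigma$.

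Commutations only relabel. For a flip, the identity
$$B_i(z)B_j(z')B_i(z'')=B_j(z'')B_i(zz''-z')B_j(z)$$
gives a polynomial change of coordinates that preserves $G_s$ for $s\ne k,k+1$. It therefore identifies the two varieties. It preserves $Y_{k-1}$ and $Y_{k+2}$, and comparing entries of $Y_{k-1}^{-1}Y_{k+2}$ gives (\ref{lusztig}). The middle formula there is the rule for $Q_{v'}$ in Section \ref{discsec}. \eop

We now quote the result of Keel and Yu \cite[Theorems 1.2 and 1.6, Remark 1.3, Definition 1.5]{KY}, with all curve classes set to $1$.

\begin{theorem}[Keel--Yu]\label{KY}
Let $U$ be a smooth connected affine complex variety containing an open torus $(\C^*)^m$ whose invariant volume form extends to a nowhere vanishing form on $U$. The set of valuations $P\in\Z^m$ does not depend on the torus. There is a commutative associative ring $A$, also independent of the torus, with $\Z$-basis $(\theta_P)$ and $\theta_0=1$. The coefficient of $\theta_R$ in $\theta_P\theta_{P'}$ is the number of maps ${\mathbb P}^1_\K-\{0,\lambda,\infty\}\to U$ that
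\begin{itemize}
\item send $1$ to the point $(\xi_l\lambda^{R_l})_l$ of the torus;
\item have contact orders $P,P',-R$ at $0,\lambda,\infty$;
\item send every point of valuation at most $0$ into the torus.
\end{itemize}
\end{theorem}

Their marked points $p_1,p_2,s,z$ are our $0,\lambda,1,\infty$, and the third item is their toric tail condition. A nonzero $P$ is a positive multiple of the valuation of a boundary divisor in some compactification. Contact order $P$ means that the curve meets the open stratum of this divisor with that multiplicity; for $P=0$ it means that the curve stays in $U$. The curves counted are generic members of families dominating $U$. So the logarithmic tangent bundle pulls back to a trivial bundle \cite[Section 3]{KY}, and each marked point maps to the generic point of its divisor (or of $U$). The second item is therefore our contact condition. By Lemma \ref{variety}, continuation says that $\phi$ maps into $U$, and confinement is the third item. We conclude that, for our variety,
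\begin{equation}\label{product}
\theta_P\theta_{P'}=\sum_{(P,P')\text{-discs }q}\theta_{P+P'+\deg q},
\end{equation}
a finite sum. The product may be computed using any word obtained from $\bi$ by moves. The independence of the torus also justifies our definition of $e_v$.

To limit the degrees that occur, we use the following form of Keel and Yu's convexity property.

\begin{lemma}\label{convex}
Suppose there is a $(P,P')$-disc of degree $d$. Let $\mu$ be a monomial occurring in a regular function $h$ on $U$. Then
$$d(\mu)\ge-\bigl(P(\mu)-P(h)\bigr)-\bigl(P'(\mu)-P'(h)\bigr).$$
\end{lemma}
\pf By confinement, $\lambda^{-R_l}\phi(Q_l)$ reduces to $\xi_l\zeta^{R_l}$ modulo elements of positive valuation. Since the $\xi_l$ are independent, $\lambda^{-R(h)}\phi(h)$ reduces to a nonzero multiple of $\zeta^{R(h)}$. So $R(h)$ is the sum of the orders of $\phi(h)$ at all points of positive valuation. The orders at $0$ and $\lambda$ are $P(h)$ and $P'(h)$, and the others are nonnegative. Hence $R(\mu)\ge R(h)\ge P(h)+P'(h)$. \eop

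We need a supply of regular functions. For odd $r$, regard $T_r$ as one more $\tau$ of level $r$, placed after all the crossings. If $u$ is the chamber of level $r$ in slice $s$, where $0<r<n$, let $W_u=(Z_s)_{r+1,r}$. This is the sum of the $\tau$'s of level $r$ that come after the slice. Put $V_u=Q_uW_u$. Since $W_{l^-}=W_l+\tau_l$, we have
\begin{equation}\label{wronski}
V_{l^-}Q_l=V_lQ_{l^-}+Q_{l\up}Q_{l\dn}.
\end{equation}

\begin{lemma}\label{regular}
Let $i$ and $j=i\pm1$ be levels in $\{1,\dots,n-1\}$, and let $s<l$.
\begin{itemize}
\item[(a)] Each $V_u$ is regular on $U$.
\item[(b)] If $i_l=i$, then $Q_{j,s}Q_l\sum\tau_p\tau_{p'}$ is regular, where the sum is over $s<p<p'\le l$ with $i_p=j$ and $i_{p'}=i$.
\item[(c)] If $i_l=2i-j$, there is a regular function $Q_{j,s}Q_{l^-}\Psi$, where $\Psi$ is a positive combination of products $\tau_p\tau_{p'}\tau_{p''}$ of levels $j,i,2i-j$ with $p,p'>s$ and $p''\ge l$. Every such product with $s<p<p'<p''=l$ occurs.
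\end{itemize}
\end{lemma}
\pf By (\ref{gauss}), column $r$ of $Q_{r,s}Y_s$ and row $r$ of $Q_{r-1,s}Y_s^{-1}$ consist of minors of $G_s$, up to sign. So for any matrix $F$ of regular functions,
$$Q_{r-1,s}\,Q_{r',s'}\,(Y_s^{-1}FY_{s'})_{r,r'}\quad\text{is regular.}$$
For (a), use $W_u=\pm\frac12\sigma_{r+1,r}-(Y_s)_{r+1,r}$. For (b), take the entry $(i+2,i)$ of $Y_s^{-1}Y_l$ if $j=i+1$, and the entry $(i+1,i-1)$ of $Y_l^{-1}Y_s$ if $j=i-1$.

For (c), write $Z^{\rm rev}$ for a product $Z$ of matrices $y_r(\tau)$ taken in reverse order, so that $Z^{-1}=DZ^{\rm rev}D$. Then
$$Y_{l-1}^{-1}\sigma Y_{l-1}=Z_{l-1}Z_{l-1}^{\rm rev}D.$$
If $j=i+1$, take the entry $(i+2,i-1)$ of $Y_s^{-1}(\sigma-D_{i-1,i-1})Y_{l-1}$. If $j=i-1$, take the same entry of $Y_{l-1}^{-1}(\sigma-D_{i+2,i+2})Y_s$. In each case the entry is, up to an overall sign, a positive combination of products with one $\tau$ from each of the three levels. Subtracting the scalar removes exactly the products whose factor of level $2i-j$ comes from before crossing $l$. \eop

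Let $C$ be the set of $P\in\Z^m$ with $P(w_l)\ge0$ for all $l$. These are the nonnegative integer combinations of the $e_l$.

\begin{lemma}\label{cone}
For fixed $P$, the degrees of $(P,P')$-discs are bounded uniformly for $P'\in C$. If also $P\in C$, then $\theta_P\theta_{P'}=\theta_{P+P'}$.
\end{lemma}
\pf The function $V_{l^-}$ contains the monomial $\mu_l=Q_{l^-}\tau_l=Q_{l\up}Q_{l\dn}/Q_l$. Its other monomials are $\mu_lw_l$, $\mu_lw_lw_{l^+}$, and so on. Hence $P'(\mu_l)=P'(V_{l^-})$, and Lemma \ref{convex} gives
$$0\le d_l\le d_{l\up}+d_{l\dn}+P(\mu_l)-P(V_{l^-}),$$
where $d_u=0$ for outer $u$. The chambers $l\up,l\dn$ are outer or have indices less than $l$, so induction on $l$ bounds $d$. If $P\in C$, it gives $d=0$. \eop

Now fix a flip, with the notation of Section \ref{recursec}, and work in the word before the flip. Thus $v=k$, $b'=k+1$ and $a'=k+2$. By (\ref{lusztig}), the flip replaces $w_v$ by $w_{v'}=w_v^{-1}$. It multiplies $w_a,w_{b'}$ by $1+w_v$, divides $w_{a'},w_b$ by $1+w_v^{-1}$, and fixes the other $w_u$. It follows that the points $e_u$ with $u\ne v$ are the same for the two words, and that
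$$e_{v'}=e_a+e_{b'}-e_v.$$
Let $d^*\in\Z^m$ have $d_l^*=1$ if $l\ge k$ and $i_l\in\{i,j\}$, and $d_l^*=0$ otherwise.

\begin{lemma}\label{three}
If $\theta_R$ occurs in $\theta_{e_v}\theta_{e_{v'}}$, then $R$ is $e_a+e_{b'}$, $e_{a'}+e_b$ or $e_c+e_{c'}$. The last corresponds to degree $d^*$.
\end{lemma}
\pf Put $P=e_v$, $P'=e_{v'}$ and $d=R-P-P'$. The only $w_u$ on which $P'$ is negative is $w_v$, where it is $-1$, and $P'(w_a)=1$ unless $a$ is outer. So for $l\ne k$, the monomial $\mu_l$ minimizes both $P$ and $P'$ in $V_{l^-}$. For $l=k$, it minimizes $P$, and misses the minimum of $P'$ by $1$. By Lemma \ref{convex},
\begin{equation}\label{bound}
0\le d_l\le d_{l\up}+d_{l\dn}+\delta_{lk}.
\end{equation}
Hence $d_l=0$ for $l<k$, and $d_{a'}\le d_{b'}\le d_v\le1$.

We can repeat the argument in the flipped word, with $P$ and $P'$ exchanged. For a chamber $u$ common to both words, $d_u=R(Q_u)-P(Q_u)-P'(Q_u)$ has the same meaning in each. So we also get $d_{b'}\le d_{a'}$.

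If $d_{a'}=d_{b'}=0$, then (\ref{bound}) forces $d_l=0$ for all $l\ne k$. Otherwise $d_v=d_{a'}=d_{b'}=1$, and we show that $d_l=d_l^*$ by induction on $l>k+2$. Note that
$$Q_b\,\tau_{k+1}\tau_{k+2}=Q_cQ_{c'}/Q_{a'},$$
and that $P$ and $P'$ are nonnegative on every $w_p$ with $p>k$.
\begin{itemize}
\item If $i_l=i$, then (\ref{bound}) gives $d_l\le1$. In Lemma \ref{regular}(b) with $s=k$, the monomial $Q_bQ_l\tau_{k+1}\tau_{k+2}$ minimizes both $P$ and $P'$. Lemma \ref{convex} gives $d_l\ge d_{a'}=1$.
\item If $i_l=2i-j$, use Lemma \ref{regular}(c) with $s=k$. The monomial $Q_bQ_{l^-}\tau_{k+1}\tau_{k+2}\tau_l$ minimizes both $P$ and $P'$, so $d_l\le d_{l\up}+d_{l\dn}-d_{a'}=0$.
\item If $i_l=j$ or $i_l=2j-i$, apply the first two cases in the flipped word.
\item At all other levels, (\ref{bound}) gives $d_l=0$.
\end{itemize}
So $d$ is $0$, the $k$th unit vector, or $d^*$. By (\ref{xP}), $x^d$ is respectively
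$$1,\qquad \frac{t_k}{t_{k+2}}=\frac{x_{a'}x_b}{x_ax_{b'}},\qquad t_kt_{k+1}=\frac{x_cx_{c'}}{x_ax_{b'}}.$$
Since $x^{P+P'}=x_ax_{b'}$, the lemma follows. \eop

It remains to count the discs responsible for the third term.

\begin{lemma}\label{third}
There is exactly one $(e_v,e_{v'})$-disc of degree $d^*$.
\end{lemma}
\pf The number sought is the coefficient of $\theta_{e_c+e_{c'}}$, which can be computed in either word. So we may assume that $j=i+1$. Put $P=e_v$ and $P'=e_{v'}$. Write $\bar h$ for the value of a function or matrix $h$ at the point $Q_l=\xi_l\lambda^{R_l}$.

We have $x^P=x_bx_c/(x_at_k)$ and $x^{P'}=x_ax_{c'}/(x_bt_{k+1})$. By (\ref{xP}), the numbers $P(\rho_l)$ and $P'(\rho_l)$ vanish for $l\ge k$, except that $P(\rho_k)=P'(\rho_{k+1})=-1$. Set
$$\pi_r=\zeta^{P(Q_{r,m})}\Bigl(\frac{\zeta-\lambda}{1-\lambda}\Bigr)^{P'(Q_{r,m})}.$$
Then (\ref{phi}) reads $\phi(Q_u)=\pi_r\bar Q_uq_u$ for each chamber $u$ of level $r$ in the slices $s\ge k-1$, provided that on slice $k-1$ we now use the conventions
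\begin{equation}\label{start}
q_a=\zeta,\qquad q_b=\frac{\zeta-\lambda}{1-\lambda},\qquad q_u=1\text{ otherwise}.
\end{equation}
For such chambers of level $i$ or $j$, let $\hat V_u$ be the result of substituting $\bar Q_{u'}q_{u'}$ for each $Q_{u'}$ in $V_u$. Thus $\phi(V_u)=\pi_{r-1}\pi_{r+1}\pi_r^{-1}\hat V_u$.

{\em Uniqueness.} Suppose $q$ is a disc. Since $V_u$ is regular, $\hat V_u$ has no poles other than $0,\lambda,\infty$. Its denominators are products of polynomials $q_l$ with $l\ge k$, so by contact it has no pole at $0$ or $\lambda$. Each of its terms has degree $0$ in $\zeta$. Hence $\hat V_u$ is constant, and equals its value $\bar V_u$ at $\zeta=1$. Now (\ref{wronski}) becomes
\begin{equation}\label{average}
q_l=\frac{\bar W_l\,q_{l^-}+\bar\tau_l\,q_{l^*}}{\bar W_l+\bar\tau_l}\qquad(d^*_l=1),
\end{equation}
where $l^*$ is whichever of $l\up,l\dn$ has level $i$ or $j$. With (\ref{start}), this determines $q$.

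{\em Existence.} For $\alpha,\gamma\in\K$ and $s\ge k-1$, define
$$M_s={\rm diag}(\pi_r/\pi_{r-1})\,\bigl(1+\alpha(\zeta-1)E_{i,i+2}\bigr)\,(1+\gamma E_{i+2,i})\,\bar Z_0^{-1}\bar G_s .$$
The first three factors commute with $D$, so $M_m^{-1}DM_m=\bar G_m^{-1}\bar\sigma\bar G_m\in\mO_+$. Let $u$ be the chamber of level $r$ in slice $s$. The leading $r\times r$ minor of $M_s$ is $\pi_r\bar Q_u$ if $r\ne i,j$. For $r=i,j$, it is $\pi_r\bar Q_u(1+\alpha(\zeta-1)\eta_u)$ for some $\eta_u\in\K$.

To compute $\eta_a$ and $\eta_b$, let $L=(1+\gamma E_{i+2,i})\bar Z_{k-1}^{-1}$, the lower unitriangular factor of the product of the last three matrices when $s=k-1$. Then
$$\eta_a=L_{i+2,i},\qquad\eta_b=L_{i+2,i}-L_{i+2,i+1}L_{i+1,i}.$$
So $\eta_a-\eta_b=\bar W_a\bar W_b\ne0$, and changing $\gamma$ shifts $\eta_a$ and $\eta_b$ by the same amount. We can therefore choose $\alpha,\gamma$ with $\alpha\eta_a=1$ and $\alpha\eta_b=1/(1-\lambda)$. The leading minors of $M_{k-1}$ are then those prescribed by (\ref{start}). They are units of the ring $S=\K[\zeta,\zeta^{-1},(\zeta-\lambda)^{-1}]$.

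The values of $\phi(Q_l)$ prescribed for $l<k$ are also units of $S$, and they determine $z_1,\dots,z_{k-1}\in S$. The resulting matrix $G_{k-1}$ has the same leading minors as $M_{k-1}$. So $G_{k-1}\in YM_{k-1}\mN_+(S)$ for some $Y\in\mN_-(S)$. By (\ref{push}), we can choose $z_k,\dots,z_m\in S$ such that $G_s\in YM_s\mN_+(S)$ for all $s\ge k-1$. Taking $\sigma=YDY^{-1}$ gives an $S$-point of $U$. It has the form (\ref{phi}), with $q_l(1)=1$ and $\deg q_l\le d^*_l$, and it satisfies continuation.

At this point of $U$, the matrix $Y_s^{-1}\sigma Y_s=Z_sDZ_s^{-1}$ equals $L_s^{-1}DL_s$, where $L_s$ is the lower unitriangular factor of $M_s$. Hence $\phi(W_u)=-(L_s)_{r+1,r}$. So $-\phi(V_u)$ is the minor of $M_s$ with rows $1,\dots,r-1,r+1$ and columns $1,\dots,r$. For $r=i,i+1$, adding a multiple of row $i+2$ to row $i$ does not change this minor. Thus the $\hat V_u$ are constant, and (\ref{average}) holds.

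It follows that $q_l=\kappa_lq_a+(1-\kappa_l)q_b$ whenever $d^*_l=1$. Both $\kappa_l$ and $1-\kappa_l$ are nonzero subtraction-free expressions in the $\bar Q$'s. For $l=k$ this holds because $W_k$ contains $\tau_{k+2}$, and for later $l$ it follows by induction, since $l^*\ge k$. Leading terms of such expressions cannot cancel, and these two sum to $1$, so both have nonnegative valuation. Hence $q_l$ reduces to $\zeta$. So it has degree $1$, and its root has positive valuation. Also $q_l(0)q_l(\lambda)\ne0$.

Finally we check contact. Fix $\zeta_0\in\{0,\lambda,\infty\}$, and let $F$ be the field generated over $\C(\lambda)$ by the $m$ leading coefficients of the $\phi(Q_l)$ at $\zeta_0$. It contains $\bar Q_l$ whenever $d_l^*=0$. Evaluating the constants $\hat V_u$ at $\zeta_0$ shows that it contains the $\bar V_u$ for all the chambers of levels $i,j$ under consideration. Now (\ref{wronski}), read from left to right, shows that $F$ contains every $\bar Q_l$. So $F$ has transcendence degree $m$ over $\C(\lambda)$, and the leading coefficients are algebraically independent. \eop

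\pfof{Theorems \ref{mainthm} and \ref{basis}} Write $X_u=\theta_{e_u}$. Consider any flip. The three terms permitted by Lemma \ref{three} each have coefficient $1$. The first counts discs of degree $0$ in the word before the flip, the second counts discs of degree $0$ in the word after it, and the third is given by Lemma \ref{third}. With Lemma \ref{cone}, this shows that
\begin{equation}\label{exchange}
X_vX_{v'}=X_aX_{b'}+X_{a'}X_b+X_cX_{c'}\quad\text{in }A.
\end{equation}

Now return to the initial word. By Lemma \ref{cone}, the monomials in $X_1,\dots,X_m$ are the basis elements $\theta_P$ with $P\in C$. So the $X_l$ generate a polynomial ring. Fix any $P\in\Z^m$. By Lemma \ref{cone} again, for large $N$ every $(P,P_N)$-disc has $P+P_N+\deg q\in C$. Then (\ref{product}) expresses $(X_1\cdots X_m)^N\theta_P$ as a polynomial in the $X_l$. Inverting the $X_l$ in $A$ therefore yields a Laurent polynomial ring, and we obtain a ring homomorphism
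$$\iota:A\to\Z[x_1^{\pm1},\dots,x_m^{\pm1}],\qquad\iota(X_l)=x_l,\qquad\iota(\theta_P)=\sum_qx^{P+\deg q}=\vartheta_P.$$

Each $\vartheta_P$ contains $x^P$ with coefficient $1$, and its other terms are of the form $x^{P+d}$ with $d\ge0$. So the $\vartheta_P$ are linearly independent, and in particular nonzero. By (\ref{exchange}), the elements $\iota(X_u)$ satisfy the recurrence (\ref{recur}) with the correct initial values. Induction on the number of moves gives $f_v=\vartheta_{e_v}$, which is Theorem \ref{mainthm}. The remaining assertions of Theorem \ref{basis} follow from (\ref{product}) and from Lemma \ref{cone}, applied to the word in question. \eop

\section{Further questions}
The recurrence (\ref{recur}) makes sense for any arrangement of curves on a surface, including curves that cross themselves or bound discs. The statement one would most like is that its values are always positive. We have not proved this. Our argument needs the wires to run in a common direction, which singles out the term $f_cf_{c'}$ at every flip. We do not know what should replace $U$ without such a direction.

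One can also mutate at chambers that are not triangles, in the sense of \cite{LP2}. It would be interesting to know whether all the variables obtained in this way are among the $\vartheta_P$.

Finally, discs are algebraic objects, and our bijection with groves is obtained only by comparing monomials. Can a grove be read directly from the roots of the $q_l$? If so, the same rule might turn Theorem \ref{mainthm} into a count of graph-theoretic objects for every wiring diagram.

\end{document}
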